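\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}{Question}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ex}{{\rm ex}}
\newcommand{\EX}{{\rm EX}}
\newcommand{\spex}{{\rm spex}}
\newcommand{\SPEX}{{\rm SPEX}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\T}{^{\mathrm T}}

\begin{document}
\title{Spectral extremal graphs for edge blow-ups:\\ exact values and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Write $\EX(n,H)$ and $\SPEX(n,H)$ for the families of $H$-free graphs of order $n$ with the most edges and with the largest spectral radius. The edge blow-up $F^{p+1}$ arises from a graph $F$ by enlarging every edge to a $K_{p+1}$ with its own new vertices. For $p\ge\chi(F)+1$ and large $n$, the inclusion $\SPEX(n,F^{p+1})\subseteq\EX(n,F^{p+1})$ is known for non-bipartite $F$ and for some bipartite $F$. Fang and Lin asked whether it holds for the remaining bipartite graphs. In this paper, we determine both families for every $F$ and every $p\ge\chi(F)+1$, in terms of a finite weighted problem that does not depend on $n$. We deduce that the inclusion holds whenever $p\ge\max\{\chi(F)+1,2g(\lambda)\}$, where $\lambda$ is a degree parameter of $F$ and $g$ is the Abbott--Hanson--Sauer function. We also show that neither term can be lowered. In particular, the question of Fang and Lin has a negative answer, even for trees.

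\section{Introduction}

\subsection{Prerequisite}

For a graph $H$, let $\ex(n,H)$ be the largest number of edges in an $H$-free graph of order $n$, and let $\EX(n,H)$ be the family of graphs attaining it. Replacing the number of edges by the spectral radius $\rho(G)$ of the adjacency matrix $A(G)$ gives $\spex(n,H)$ and $\SPEX(n,H)$. Following \cite{FGKLZ}, we call $H$ \emph{spectral-consistent} if $\SPEX(n,H)\subseteq\EX(n,H)$ for all large $n$.

Let $T_p(n)$ be the $p$-partite Tur\'an graph. Wang, Kang and Xue \cite{WKX} proved that $H$ is spectral-consistent if its extremal graphs are Tur\'an graphs plus $O(1)$ edges, as conjectured by Cioab\u a, Desai and Tait \cite{CDT}. With linearly many extra edges both behaviours occur, see \cite{Byrne,CDT}. Liu and Ning \cite{LN} asked for a characterization of the spectral-consistent graphs.

The \emph{edge blow-up} $F^{p+1}$ of a graph $F$ is formed by enlarging each edge of $F$ to a clique of order $p+1$, using $p-1$ new vertices that belong to no other such clique. For $p\ge\chi(F)+1$, Yuan \cite{Yuan} found $\EX(n,F^{p+1})$ when $F$ is non-bipartite, and when $F$ is bipartite with $q<q(F)$. (The parameters $q$, $q(F)$, $\lambda$ and the function $g$ are defined in Subsection \ref{sub:def}.) In the remaining case he determined $\ex(n,F^{p+1})$ up to an additive constant.

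Spectral-consistency was first proved for blow-ups of stars \cite{CFTZ,DKL}, matchings \cite{NWK} and star forests \cite{WNKF}. Fang and Lin \cite{FL} proved it in Yuan's two exact cases, under an extra hypothesis $p\ge4\mu-2$ involving a degree parameter $\mu$ of $F$. For a general bipartite $F$ they obtained upper and lower bounds on $\spex(n,F^{p+1})$. Fang, Goryainov, Krotov, Lin and Zhai \cite{FGKLZ} then gave a general sufficient condition for consistency. It removes the hypothesis on $\mu$ in the two exact cases and also covers even cycles. The following problem from \cite{FL} remained.

\begin{ques}\label{ques}
Let $F$ be bipartite with $q=q(F)$, and let $p\ge3$. Is $F^{p+1}$ spectral-consistent?
\end{ques}

The answer depends on $p$, and we find the exact threshold.

\begin{thm}\label{thm:threshold}
For every graph $F$ and every $p\ge\max\{\chi(F)+1,\,2g(\lambda)\}$, the graph $F^{p+1}$ is spectral-consistent. Neither term can be lowered: we have $\SPEX(n,F^{p+1})\cap\EX(n,F^{p+1})=\varnothing$ for all large $n$\\
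(i) for some bipartite $F$ with $q=q(F)$ and $\lambda=k$, whenever $k\ge3$ and $3\le p<2g(k)$;\\
(ii) for some $F$ with $\chi(F)=p$ and $\lambda=1$, whenever $p\ge2$.
\end{thm}

\subsection{Definitions and Notations}\label{sub:def}

We write $G+G'$ for the join, $E_t$ for the edgeless graph of order $t$, and $K_p(t)$ for the complete $p$-partite graph with classes of size $t$. The number of edges inside a vertex set $X$ is $e(X)$, and $d_X(v)$ is the number of neighbors of $v$ in $X$. A \emph{$k$-fan} is a copy of $K_{1,k}^{p+1}$, that is, $k$ cliques of order $p+1$ which pairwise meet only in a common \emph{center}.

Throughout, $F$ has at least one edge. We assume that it has no isolated vertices, which loses nothing for large $n$. Put
$$h=|V(F^{p+1})|,\qquad \theta=\frac p{p-1},\qquad
g(k)=\begin{cases}k^2-k&\text{if $k$ is odd},\\ k^2-\frac32k&\text{if $k$ is even}.\end{cases}$$
For $S\subseteq V(F)$ let $\tau(S)=|S|+e(F-S)$. Define
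$$q=\min\{\tau(S)\mid S\text{ is an independent set of }F\},$$
and call the independent sets attaining this minimum \emph{optimal}. Set $\lambda=1$ if $e(F-S)>0$ for some optimal $S$. Otherwise let $\lambda$ be the least degree of a vertex lying in an optimal set. In that case $\lambda\ge2$, since a vertex of degree one could be removed from the set without changing $\tau$.

For $p\ge\chi(F)+1$ these are the parameters that \cite{FL} defines through the decomposition family. For bipartite $F$, let $q(F)$ be the least size of an independent vertex cover. Thus $\lambda\ge2$ is possible only if $F$ is bipartite and $q=q(F)$.

For $\bn=(n_1,\dots,n_p)$ put $K(\bn)=E_{q-1}+K_{n_1,\dots,n_p}$. We call $\bn$ \emph{balanced} if its entries differ by at most one. Let $H(n,p,q)=E_{q-1}+T_p(n-q+1)$. The extremal graphs will be bounded modifications of $H(n,p,q)$, which we record as follows.

\begin{definition}
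A \emph{pattern} is a graph $P$ with a partition $V(P)=W\cup X_1\cup\dots\cup X_p$, where $|W|=q-1$ and parts may be empty. If $n_i\ge|X_i|$ for all $i$, the graph $P(\bn)$ is obtained by enlarging each $X_i$ to a set $V_i$ of size $n_i$, and joining every new vertex of $V_i$ to all vertices outside $V_i$. The pattern is \emph{admissible} if $P(|X_1|+h,\dots,|X_p|+h)$ is $F^{p+1}$-free.
\end{definition}

The new vertices of $V_i$ all have the same neighborhood, so every $P(\bn)$ is $F^{p+1}$-free when $P$ is admissible. An \emph{irregular pair} of $P$ is an edge inside some $X_i$ or a non-edge between two different parts. Let
\begin{align*}
a(P)&=e(W),\\
b(P)&=\text{the number of non-edges between $W$ and }X_1\cup\dots\cup X_p,\\
c(P)&=\textstyle\sum_ie(X_i)-(\text{the number of non-edges between different sets }X_i).
\end{align*}

\begin{definition}
For $t\ge1$, the \emph{$t$-weight} of $P$ is $\omega_t(P)=t^2a(P)-t\,b(P)+c(P)$. Let $\sigma_t$ be the largest $t$-weight of an admissible pattern, and call the admissible patterns attaining it \emph{$t$-optimal}. Let $\mathcal G_t(n)$ be the family of $n$-vertex graphs $P(\bn)$ with $P$ $t$-optimal and $\bn$ balanced.
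\end{definition}

Lemma \ref{lem:pattern} shows that, for $p\ge\chi(F)+1$, the maximum exists and only patterns with at most $4p\,g(\lambda)$ vertices outside $W$ need be considered. So $\sigma_t$ is given by a finite computation, and $\mathcal G_t(n)$ is a list of boundedly many graphs.

\subsection{Main result and its applications}

Our main result says that the two extremal problems are the cases $t=1$ and $t=\theta$ of the same finite problem.

\begin{thm}\label{thm:main}
Let $F$ be a graph, let $p\ge\chi(F)+1$, and let $n$ be sufficiently large.\\
(i) $\EX(n,F^{p+1})=\mathcal G_1(n)$, and $\ex(n,F^{p+1})=e(H(n,p,q))+\sigma_1$.\\
(ii) $\SPEX(n,F^{p+1})$ consists of the graphs of largest spectral radius in $\mathcal G_\theta(n)$, and
$$\spex(n,F^{p+1})=\rho(H(n,p,q))+\frac{2\sigma_\theta}{n}+O(n^{-2}).$$
\end{thm}

Hence $F^{p+1}$ is spectral-consistent if every $\theta$-optimal pattern is $1$-optimal, and the two families are disjoint if no $\theta$-optimal pattern is $1$-optimal.

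The bounded structure in Theorem \ref{thm:main} has known forerunners. Simonovits \cite{Sim} showed that some edge-extremal graph has a symmetric structure of this kind. Zhang \cite[Theorem 1.5]{Zhang} showed, for a general class of forbidden graphs, that every spectral extremal graph has the form $P(\bn)$ with $P$ bounded and $\bn$ balanced. The weights identify which patterns occur. We give a direct proof of the structure, since we need it for all edge-extremal graphs and, in part, for $p=\chi(F)$.

The next two theorems measure how many edges a spectral extremal graph can lose.

\begin{thm}\label{thm:gap}
(i) Let $p\ge\chi(F)+1$ and let $n$ be sufficiently large. Every $G\in\SPEX(n,F^{p+1})$ satisfies
$$\ex(n,F^{p+1})-e(G)\le\frac{2p-1}{p^2}\,g(\lambda).$$
(ii) Let $p,k\ge3$, and let $r$ be an integer with $1\le r<\frac{2p-1}{p^2}g(k)$. There is a connected bipartite graph $F$ with $q=q(F)$ and $\lambda=k$ such that, for large $n$, the only graph in $\SPEX(n,F^{p+1})$ is $K_{q-1}+T_p(n-q+1)$, and it has exactly $\ex(n,F^{p+1})-r$ edges.
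\end{thm}

\begin{thm}\label{thm:chi}
For every $p\ge2$ there are a connected graph $F$ with $\chi(F)=p$ and $\lambda=1$, and a constant $\xi>0$, such that $e(G)\le\ex(n,F^{p+1})-\xi n$ for all large $n$ and all $G\in\SPEX(n,F^{p+1})$.
\end{thm}

The quantity $\frac{2p-1}{p^2}g(k)$ is less than $1$ if $p\ge2g(k)$, and greater than $1$ if $2\le p\le2g(k)-1$. So Theorem \ref{thm:threshold} follows from Theorems \ref{thm:gap} and \ref{thm:chi}. We turn to some examples.

\medskip
{\bf Example 1.} $\lambda\le2$.
Here $2g(\lambda)\le2$, so the only condition in Theorem \ref{thm:threshold} is $p\ge\chi(F)+1$. This case includes all non-bipartite graphs, all bipartite graphs with $q<q(F)$, and all paths and cycles. Thus it contains the result of \cite{FGKLZ} on edge blow-ups.

\medskip
{\bf Example 2.} $F$ has maximum degree $\Delta$.
Then $\lambda\le\Delta$ and $\chi(F)\le\Delta+1$, which gives the following.

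\begin{cor}
If $F$ has maximum degree $\Delta$ and $p\ge\max\{3,2\Delta(\Delta-1)\}$, then $F^{p+1}$ is spectral-consistent.
\end{cor}

{\bf Example 3.} $F$ is a tree.
The competition between edges inside $W$ and edges inside a class, on which Theorem \ref{thm:gap} (ii) rests, already appears in the Tur\'an numbers found by Wang, Hou, Liu and Ma \cite{WHLM}. Let $p\ge3$ and $k=2p+3$. Let $F$ be the tree whose root has $2p+1$ children, each with $k-1$ further children which are leaves. Then $q=2p+1$. By \cite[Theorem 1.1]{WHLM}, for large $n$ every graph in $\EX(n,F^{p+1})$ is obtained from $K_{2p}+T_p(n-2p)$ by deleting a perfect matching of $K_{2p}$ and embedding $2K_k$ in one class.

Let $G$ be obtained from $K_{2p}+T_p(n-2p)$ by embedding a $(k-1)$-regular graph $R$ of order $2k-1$ in one class, and let $W=V(K_{2p})$. Suppose that $G$ contains $F^{p+1}$. If the root is outside $W$, then one of the $2p+1$ $k$-fans centered at its children avoids $W$. If the root is in $W$, then two disjoint $(k-1)$-fans avoid $W$. Both are impossible by Lemma \ref{lem:obstruct} (ii): the graph $G-W$ has no $k$-fan, and each of its $(k-1)$-fans uses at least $k$ vertices of $R$.

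So $G$ is $F^{p+1}$-free. It has $p$ more edges inside $W$ than an edge-extremal graph, and $p+1$ fewer edges inside the classes. Since $\theta^2p>p+1$, Lemma \ref{lem:perturb} (i) shows that $G$ has the larger spectral radius.

\begin{cor}
For every $p\ge3$ there is a tree $F$ such that $\SPEX(n,F^{p+1})\cap\EX(n,F^{p+1})=\varnothing$ for all large $n$.
\end{cor}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section we assume only $p\ge\chi(F)$ unless more is stated, since several lemmas are reused in Section \ref{sec:chi}. Then $\chi(F^{p+1})=p+1$. Asymptotic notation refers to a sequence of graphs whose order $n$ tends to infinity, with $F$ and $p$ fixed, and all estimates are uniform over the vertices.

We quote two results. The first is a form of Nikiforov's stability theorem.

\begin{lem}[\cite{DKL,Nik}]\label{lem:stab}
Let $\chi(H)=p+1\ge3$ and $\varepsilon>0$. There is $\delta>0$ such that, for large $n$, every $H$-free graph $G$ of order $n$ with $\rho(G)\ge(1-\frac1p-\delta)n$ differs from $T_p(n)$ in at most $\varepsilon n^2$ edges.
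\end{lem}

\begin{lem}\label{lem:fan}
Let $k\ge1$ and $p\ge2$.\\
(i) \emph{(\cite{AHS})} The largest size of a graph with maximum degree and matching number at most $k-1$ is $g(k)$.\\
(ii) \emph{(\cite{CGPW})} For large $n$, we have $\ex(n,K_{1,k}^{p+1})=e(T_p(n))+g(k)$.
\end{lem}

Given disjoint sets $W,V_1,\dots,V_p$, we call an edge inside some $V_i$ an \emph{inner edge}. By the \emph{clique of an edge} of $F$ we mean the $K_{p+1}$ that replaces it in $F^{p+1}$.

\begin{lem}\label{lem:obstruct}
Let $V(G)=W\cup V_1\cup\dots\cup V_p$ be a partition.\\
(i) Given a copy of $F^{p+1}$ in $G$, let $S$ be the set of vertices of $F$ lying in $W$. At most $|W|-|S|$ edges of $F-S$ have a clique meeting $W$, and $\tau(S)\le|W|+\sum_ie(V_i)$.\\
(ii) Suppose that all inner edges lie in $V_1$. Every $k$-fan in $G-W$ contains $k$ inner edges which form a star at its center if the center is in $V_1$, and a matching otherwise.
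\end{lem}

\begin{proof}
(i) Each vertex of $W\setminus S$ lies in at most one of the cliques. Each clique avoiding $W$ contains an inner edge, and the cliques are edge-disjoint.

(ii) Each clique of the fan has at least two vertices in $V_1$.
\end{proof}

In particular, $K(\bn)$ is $F^{p+1}$-free, since otherwise (i) would give an independent set $S$ with $\tau(S)\le q-1$.

We next describe how copies of $F^{p+1}$ will be found. A \emph{frame} of $G$ consists of disjoint vertex sets $W,V_1,\dots,V_p$ and subsets $C_i\subseteq V_i$ such that
\begin{itemize}
\item $|C_i|=\Omega(n)$, and every vertex of $W$ is adjacent to all of $C_1\cup\dots\cup C_p$;
\item every vertex of $V_i$ has $o(n)$ non-neighbors in $V_j$, for all $j\ne i$.
\end{itemize}
Any boundedly many vertices of the frame outside $V_i$ have $\Omega(n)$ common neighbors in $C_i$. Let $Y$ be a clique of the frame with $|Y|\le p+1$ which contains a vertex of $W$ or an inner edge. Then $Y$ misses at least $p+1-|Y|$ of the classes $V_i$. Hence it extends greedily to a $K_{p+1}$, and the added vertices can avoid any bounded set.

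Now suppose that $F$ is embedded in the frame. We say that an edge $e$ of $F$ is \emph{served} by a set $Y_e$ disjoint from $V(F)$ if $e\cup Y_e$ is a clique of the kind just described. An edge with an end in $W$ is served by the empty set. If all edges are served by pairwise disjoint sets, then $F^{p+1}\subseteq G$.

\begin{lem}\label{lem:frame}
Let $G$ be $F^{p+1}$-free, and consider a frame of $G$.\\
(i) $|W|\le q-1$.\\
(ii) If $p\ge\chi(F)+1$, then no $G[V_i]$ contains a matching with $e(F)$ edges.\\
(iii) If $p\ge\chi(F)+1$ and $|W|=q-1$, then $G[V_1\cup\dots\cup V_p]$ contains no $\lambda$-fan, and $e(V_i)\le g(\lambda)$ for each $i$.
\end{lem}

\begin{proof}
(i) Suppose that $|W|\ge q$, and let $S$ be optimal. Map $S$ into $W$, and embed $F-S$ in $C_1\cup\dots\cup C_p$ according to a proper coloring. Serve each of the $q-|S|$ edges of $F-S$ by its own unused vertex of $W$. This gives $F^{p+1}\subseteq G$, a contradiction.

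(ii) Suppose that such a matching lies in $V_1$. Embed $F$ among its common neighbors in $C_2\cup\dots\cup C_p$, and serve each edge of $F$ by its own edge of the matching.

(iii) Suppose that there is a $\lambda$-fan. First let $\lambda=1$. The fan contains an inner edge, say in $V_1$. Take an optimal $S$ with $e(F-S)>0$. Map $S$ into $W$, and embed $F-S$ among the common neighbors of the inner edge in $C_2\cup\dots\cup C_p$. Serve one edge of $F-S$ by the inner edge, and the other $q-1-|S|$ edges by the unused vertices of $W$.

Now let $\lambda\ge2$, and let the center of the fan be $u\in V_1$. For $1\le\ell\le\lambda$ choose a set $Y_\ell$ in the $\ell$-th clique of the fan as follows. If this clique has a vertex of $V_1\setminus\{u\}$, let $Y_\ell$ consist of one such vertex. Otherwise let $Y_\ell$ be an inner edge of the clique. The set $Y_\ell\cup\{u\}$ meets at most two classes, and $p\ge3$. So it has a common neighbor $y_\ell\in C_j$ in a third class. We choose the $y_\ell$ distinct and outside the fan.

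Take an optimal set $S$ containing a vertex $v$ of degree $\lambda$. Then $|S|=q$ and $F-S$ has no edges. Map $v$ to $u$, its neighbors to $y_1,\dots,y_\lambda$, the set $S\setminus\{v\}$ onto $W$, and the other vertices to unused vertices of $C_1$. The edge $uy_\ell$ is served by $Y_\ell$, and every other edge has an end in $W$. In both cases $F^{p+1}\subseteq G$, a contradiction.

Finally, a star with $\lambda$ edges in $V_i$ extends to a $\lambda$-fan. So does a matching with $\lambda$ edges in $V_i$, together with a common neighbor in another class. Lemma \ref{lem:fan} (i) therefore gives $e(V_i)\le g(\lambda)$.
\end{proof}

\begin{lem}\label{lem:pattern}
Let $p\ge\chi(F)+1$ and $t\ge1$. Every admissible pattern $P$ has $c(P)\le g(\lambda)$. The maximum $\sigma_t$ exists, and every $t$-optimal pattern has at most $2p\,g(\lambda)$ irregular pairs.
\end{lem}

\begin{proof}
As $N\to\infty$, the graph $P(N,\dots,N)$ has a frame with $C_i=V_i\setminus X_i$. By Lemma \ref{lem:frame} (iii), we have $e(X_i)\le g(\lambda)$, and deleting $W$ leaves a graph with no $\lambda$-fan. That graph has $e(T_p(pN))+c(P)$ edges, so $c(P)\le g(\lambda)$ by Lemma \ref{lem:fan} (ii).

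The pattern $P[W]$, in which all $X_i$ are empty, is also admissible and has weight $t^2a(P)$. If $P$ has more than $2p\,g(\lambda)$ irregular pairs, then most of them are non-edges, and so $\omega_t(P)<\omega_t(P[W])$. The other patterns take finitely many weights. They include the admissible pattern $E_{q-1}$, so the maximum exists.
\end{proof}

A vertex of $X_i$ lying in no irregular pair can be deleted without changing the weight or the graphs $P(\bn)$. This gives the bound $4p\,g(\lambda)$ stated in Subsection \ref{sub:def}. The next lemma explains the role of $\theta$.

\begin{lem}\label{lem:perturb}
Fix a pattern $P$. Let $\sum_in_i=n-q+1$, and suppose that $\varepsilon:=\frac1n+\max_i|\frac{n_i}n-\frac1p|=o(1)$.\\
(i) $\rho(P(\bn))=\rho(K(\bn))+\big(2\omega_\theta(P)+O(\varepsilon)\big)/n$.\\
(ii) If $n_1\ge n_2+2$ and $\bn'=(n_1-1,n_2+1,n_3,\dots,n_p)$, then $\rho(K(\bn'))\ge\rho(K(\bn))+(2/\theta-o(1))/n$.
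\end{lem}

\begin{proof}
(i) Let $\rho=\rho(P(\bn))$, and let $x$ be the Perron vector with $\sum_vx_v=n$. Write $x(U)=\sum_{v\in U}x_v$. The minimum degree gives $\rho\ge n/3$, so $x_v\le3$ for all $v$. Therefore
$$\rho x_w=n+O(1)\quad(w\in W),\qquad \rho x_v=n-x(V_i)+O(1)\quad(v\in V_i).$$
Summing over $v\in V_i$ gives $x(V_i)=nn_i/(\rho+n_i)+O(1)$. Summing this over $i$ gives $\sum_in_i/(\rho+n_i)=1+O(1/n)$, whence $\rho=n/\theta+O(\varepsilon n)$. It follows that $x_w=\theta+O(\varepsilon)$ on $W$, and $x_v=1+O(\varepsilon)$ elsewhere. The same estimates hold for the Perron vector $y$ of $K(\bn)$. The standard identity for two eigenvectors now gives
$$\big(\rho(P(\bn))-\rho(K(\bn))\big)\,x\T y=x\T\big(A(P(\bn))-A(K(\bn))\big)y=2\omega_\theta(P)+O(\varepsilon).$$
Since $x\T y=(1+O(\varepsilon))n$, the assertion follows.

(ii) Put $n_0=q-1$. The number $\rho=\rho(K(\bn))$ is the positive root of $\psi(z)=1$, where $\psi(z)=\sum_{i=0}^pn_i/(z+n_i)$. For $s=n/p+o(n)$, the second derivative of $s\mapsto s/(\rho+s)$ is $-(2/\theta+o(1))n^{-2}$. So passing from $\bn$ to $\bn'$ increases $\psi(\rho)$ by at least $(2/\theta-o(1))n^{-2}$. The new function is decreasing, and its derivative has absolute value at most $(1+o(1))/n$ for $z\ge\rho$. Hence the root increases by at least $(2/\theta-o(1))/n$.
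\end{proof}

For the rest of this section, $G$ runs through a sequence of graphs that all lie in $\EX(n,F^{p+1})$ (the \emph{edge case}) or all lie in $\SPEX(n,F^{p+1})$ (the \emph{spectral case}). We may pass to subsequences. In the spectral case $G$ is connected. Indeed, every edge of $F^{p+1}$ lies in a triangle, so an edge joining two components could be added. We then put $\rho=\rho(G)$ and let $x$ be the Perron vector with $\sum_vx_v=n$. The next two lemmas follow the usual stability argument, as in \cite{FL,Zhang}.

In both cases $\rho(G)\ge2e(T_p(n))/n$. By Lemma \ref{lem:stab}, there is $\varepsilon=o(1)$ such that $G$ differs in at most $\varepsilon^2n^2$ pairs from a Tur\'an graph with classes $U_1,\dots,U_p$. Let $R_i$ consist of the vertices of $U_i$ that lie in at most $\varepsilon n$ of these pairs. Then $|U_i\setminus R_i|\le2\varepsilon n$.

\begin{lem}\label{lem:degree}
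Every vertex $u$ has $d_G(u)\ge n/\theta-o(n)$. In the spectral case, $\rho=n/\theta+o(n)$ and $x_u=\theta d_G(u)/n+o(1)$.
\end{lem}

\begin{proof}
Form $G_u$ by replacing the neighborhood of $u$ with $(R_2\cup\dots\cup R_p)\setminus\{u\}$. Suppose that $G_u$ contains a copy of $F^{p+1}$. The neighbors of $u$ in this copy have a common neighbor in $R_1$ outside the copy. That vertex can replace $u$, giving a copy in $G$. So $G_u$ is $F^{p+1}$-free, and the edge case follows from $e(G_u)\le e(G)$.

In the spectral case, $\rho\le\rho(T_p(n))+\sqrt2\varepsilon n$. Thus $\rho=n/\theta+o(n)$, and $x_v\le3$ for all $v$. For $v\in R_i$ we have $\rho x_v=n-x(U_i)+o(n)$. Summing over $R_i$ gives $x(U_i)=n/p+o(n)$, and then $x_v=1+o(1)$ on $R_i$. Hence $\rho x_u=d_G(u)+o(n)$ for every $u$. Finally, $x\T A(G_u)x\le x\T A(G)x$ and $x_u>0$, so
$$\rho x_u\ge x\big((R_2\cup\dots\cup R_p)\setminus\{u\}\big)=n/\theta-o(n).\qedhere$$
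\end{proof}

\begin{lem}\label{lem:partition}
There is a partition $V(G)=Z\cup V_1\cup\dots\cup V_p$ with $|Z|=O(1)$ and $|V_i|=n/p+o(n)$, such that every vertex of $V_i$ has fewer than $h$ neighbors in $V_i$ and $o(n)$ non-neighbors outside $V_i$.
\end{lem}

\begin{proof}
Let $\eta=1/(4h)$, and let $Z_0$ be the set of vertices $u$ with $d_{R_i}(u)\ge\eta|R_i|$ for all $i$. Suppose that $Z_0$ contains $L=\lceil q\eta^{-p}\rceil$ vertices. Choose $v_i\in R_i$ independently and uniformly at random. On average, at least $q$ of these $L$ vertices are adjacent to all the $v_i$. So with probability at least $1/L$ there are at least $q$ such vertices. Hence some fixed $q$-set $W$ is adjacent to all the $v_i$ with probability $\Omega(1)$, and it has $\Omega(n)$ common neighbors in each $R_i$. This gives a frame with classes $R_i\setminus W$, contrary to Lemma \ref{lem:frame} (i). Thus $|Z_0|<L$.

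Each $u\notin Z_0$ has $d_{R_i}(u)<\eta|R_i|$ for some $i$. By Lemma \ref{lem:degree}, it then has $d_{R_j}(u)\ge(1-\eta-o(1))|R_j|$ for all $j\ne i$. Put $u$ in $V_i'$. Note that $R_i\subseteq V_i'$.

Color $F$ properly with the colors $1,\dots,p$. In the clique of each edge, give the new vertices the $p-2$ missing colors and one additional color $1$. Then color $1$ induces a star forest $J$, and $F^{p+1}\subseteq J+K_{p-1}(h)$. If $J\subseteq G[V_i']$, then at least half of each $R_j$ with $j\ne i$ is adjacent to all of $J$, and we find $K_{p-1}(h)$ greedily among these vertices. So $G[V_i']$ does not contain $h$ disjoint copies of $K_{1,h}$.

Take a maximal family of disjoint copies of $K_{1,h}$ in each $G[V_i']$, and add their vertices to $Z_0$ to form $Z$. Put $V_i=V_i'\setminus Z$. Then $G[V_i]$ has maximum degree less than $h$, and the bound on non-neighbors follows from Lemma \ref{lem:degree}.
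\end{proof}

The \emph{type} of $v\in V_i$ is the pair $(N_G(v)\cap Z,\,d_{V_i}(v))$. There are boundedly many types. After passing to a subsequence, we may regard $Z$ as a fixed set and assume that the proportion of each type in each $V_i$ converges. Choose one type for each class, independently, from these limiting distributions. An outcome of positive probability is called a \emph{profile}.

For a profile, let $W$ be the intersection of the $p$ chosen subsets of $Z$, let $d_1,\dots,d_p$ be the chosen degrees, and let $C_i$ be the set of vertices of $V_i$ of the chosen type. The sets $W,V_i,C_i$ form a frame, so $|W|\le q-1$. For $z\in Z$ put
$$\alpha_i(z)=\lim\frac{d_{V_i}(z)}{|V_i|},\qquad\gamma(z)=\sum_{i=1}^p\alpha_i(z)-(p-1).$$
Lemma \ref{lem:degree} gives $0\le\gamma(z)\le1$. Moreover,
\begin{equation}\label{eq:union}
\gamma(z)=1-\sum_i(1-\alpha_i(z))\le\prod_i\alpha_i(z)=\Pr(z\in W),
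\end{equation}
with equality only if at most one $\alpha_i(z)$ is less than $1$. Define
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_{z\in Z}\gamma(z)\le\mathbb E|W|\le q-1,\qquad I=\frac12\,\mathbb E\sum_{i=1}^pd_i.
\end{equation}
Thus $\sum_ie(V_i)=In/p+o(n)$. Set $\kappa=0$ in the edge case, and $\kappa=\frac1{2(p-1)}$ in the spectral case.

\begin{lem}\label{lem:linear}
In both cases,
$$e(G)\le\frac{n^2}{2\theta}+(\Gamma+I)\frac np+o(n)\qquad\text{and}\qquad(1+\kappa)\Gamma+I\ge(1+\kappa)(q-1).$$
\end{lem}

\begin{proof}
The first inequality follows from
$$e(G)\le\frac{(n-|Z|)^2}{2\theta}+\frac{In}p+\sum_{z\in Z}(p-1+\gamma(z))\frac np+o(n).$$
In the edge case it implies the second, because $e(G)\ge e(H(n,p,q))=\frac{n^2}{2\theta}+(q-1)\frac np+O(1)$.

In the spectral case, Lemma \ref{lem:degree} gives $x_v=1+o(1)$ for $v\notin Z$, and $x_z=1+\frac{\gamma(z)}{p-1}+o(1)$ for $z\in Z$. Let $y$ be the restriction of $x$ to $V(G)\setminus Z$. A $p$-partite graph of order $N$ has spectral radius at most $N/\theta$. Hence
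$$\rho\|y\|^2=y\T A(G-Z)y+\sum_{z\in Z}x_z\big(\rho x_z+O(1)\big)
\le\frac{n-|Z|}\theta\|y\|^2+\frac{2In}p+\frac n\theta\sum_{z\in Z}x_z^2+o(n).$$
We have $\|y\|^2=n+o(n)$ and $(x_z^2-1)/\theta=\frac2p(\gamma(z)+\kappa\gamma(z)^2)+o(1)$. As $\gamma(z)^2\le\gamma(z)$, we obtain
$$\rho\le\frac n\theta+\frac2p\big((1+\kappa)\Gamma+I\big)+o(1).$$
On the other hand, take the Rayleigh quotient of $H(n,p,q)$ at the vector equal to $\theta$ on $E_{q-1}$ and to $1$ elsewhere. It gives
$$\rho\ge\rho(H(n,p,q))\ge\frac n\theta+(q-1)\Big(\theta-\frac1\theta\Big)-o(1)=\frac n\theta+\frac2p(1+\kappa)(q-1)-o(1).$$
Comparing the two bounds completes the proof.
\end{proof}

\begin{lem}\label{lem:bounded}
If $p\ge\chi(F)+1$, then $G=P(\bn)$ for an admissible pattern $P$ of bounded order and a vector $\bn$ with $n_i=n/p+o(n)$.
\end{lem}

\begin{proof}
Each $G[V_i]$ has bounded maximum degree, and by Lemma \ref{lem:frame} (ii) it has bounded matching number. So $I=0$, and Lemma \ref{lem:linear} gives $\Gamma\ge q-1$. Hence equality holds in \eqref{eq:union} and \eqref{eq:Gamma}. That is, every profile has $|W|=q-1$, and every $z\in Z$ has $\alpha_j(z)=1$ for all but at most one $j$.

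Fix a profile. Move each $z\in Z\setminus W$ into a class $V_i$ such that $\alpha_j(z)=1$ for all $j\ne i$. We still have a frame, and it now covers $V(G)$. By Lemma \ref{lem:frame} (iii), $e(V_i)\le g(\lambda)$ for all $i$. Put $n_i=|V_i|$, and place $K(\bn)$ on the partition $W,V_1,\dots,V_p$. Then $G$ has $O(1)$ edges outside $K(\bn)$.

In the edge case let $x$ be the all-ones vector. In both cases $x\T A(K(\bn))x\le x\T A(G)x$, because $K(\bn)$ is $F^{p+1}$-free. All entries of $x$ lie between $1-o(1)$ and $3$. Therefore only $O(1)$ edges of $K(\bn)$ are missing from $G$.

Let $X_i$ be the set of vertices of $V_i$ lying in a pair on which $G$ and $K(\bn)$ differ, and put $P=G[W\cup X_1\cup\dots\cup X_p]$. Then $G=P(\bn)$. The pattern is admissible since $|V_i\setminus X_i|\ge h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that, for large $n$, edge-extremal graphs lie in $\mathcal G_1(n)$ and spectral extremal graphs lie in $\mathcal G_\theta(n)$. Otherwise, take a sequence of counterexamples. By Lemma \ref{lem:bounded} we may assume that $G=P(\bn)$ for one fixed admissible pattern $P$.

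In the edge case, $e(G)=e(K(\bn))+\omega_1(P)\le e(H(n,p,q))+\sigma_1$. Equality holds exactly when $G$ has balanced $\bn$ and $1$-optimal $P$. The graphs in $\mathcal G_1(n)$ are $F^{p+1}$-free and attain the bound. So $G\in\mathcal G_1(n)$, and (i) follows.

In the spectral case, if $\bn$ were not balanced, both parts of Lemma \ref{lem:perturb} together would give $\rho(P(\bn'))>\rho(G)$ for a suitable $\bn'$. If $P$ were not $\theta$-optimal, Lemma \ref{lem:perturb} (i) would give $\rho(P'(\bn))>\rho(G)$ for a fixed $\theta$-optimal pattern $P'$. Hence $G\in\mathcal G_\theta(n)$. All graphs in $\mathcal G_\theta(n)$ are $F^{p+1}$-free, so the description in (ii) follows. The formula is Lemma \ref{lem:perturb} (i) with $\varepsilon=O(1/n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}

\begin{proof}[Proof of Theorem \ref{thm:gap} (i)]
Write $g=g(\lambda)$. By Theorem \ref{thm:main}, $G=P(\bn)$ with $P$ $\theta$-optimal and $\bn$ balanced. The quantity to be bounded is $r=\sigma_1-\omega_1(P)$.

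Let $a_0$ be the largest value of $a(Q)$ over admissible patterns $Q$, and put $s=\sigma_1-a_0$. Restricting a pattern with $a(Q)=a_0$ to $W$ shows that $\sigma_\theta\ge\theta^2a_0$. For every admissible $Q$, the expression
$$\omega_t(Q)-t^2a_0=c(Q)-t^2(a_0-a(Q))-t\,b(Q)$$
is non-increasing in $t\ge1$. Taking $Q=P$ gives
\begin{equation}\label{eq:gap}
s-r\ge\sigma_\theta-\theta^2a_0\ge0.
\end{equation}
Now let $Q$ be $1$-optimal. Then $a_0-a(Q)+b(Q)=c(Q)-s$, and $c(Q)\le g$ by Lemma \ref{lem:pattern}. Hence
$$\sigma_\theta-\theta^2a_0\ge c(Q)-\theta^2(c(Q)-s)\ge s-(\theta^2-1)(g-s).$$
Together with \eqref{eq:gap}, this gives $r\le(\theta^2-1)(g-s)\le(\theta^2-1)(g-r)$. Therefore $r\le(1-\theta^{-2})g=\frac{2p-1}{p^2}g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap} (ii)]
Write $g=g(k)$ and $m=2(g-r)$. The hypothesis on $r$ gives $m>2g/\theta^2\ge8g/9$. If $k=3$, then $g=6$ and $m\ge6$. If $k\ge4$, then $g\ge5k/2$. In either case
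\begin{equation}\label{eq:m}
m\ge k+3\qquad\text{and}\qquad2m>g+5.
\end{equation}

To construct $F$, start with a complete bipartite graph with parts $A$ and $B$, each of size $m-1$. Add
\begin{itemize}
\item a vertex $u$ adjacent to all of $B$ and to $m+g+1$ new leaves;
\item a vertex $v$ adjacent to exactly $k$ vertices of $B$;
\item one leaf attached to a vertex of $A$, by an edge $e_0$.
\end{itemize}
Then $F$ is connected and bipartite. Put $S_A=A\cup\{u\}$ and $S_B=B\cup\{u\}$, both of size $m$. The edges of $F-S_A$ are the $k$ edges at $v$. The only edge of $F-S_B$ is $e_0$, and $F[S_B]=K_{1,m-1}$.

Let $S\subseteq V(F)$, and put $i=|A\setminus S|$ and $j=|B\setminus S|$. If $u\notin S$, each pendant edge at $u$ contributes to $\tau(S)$, so $\tau(S)>m+g$. If $u\in S$, then
\begin{equation}\label{eq:tau}
|S|\ge2m-1-i-j\qquad\text{and}\qquad\tau(S)\ge2m-2+(i-1)(j-1).
\end{equation}
Since $m\ge6$, every $S$ with $\tau(S)\le m+1$ therefore contains $S_A$ or $S_B$. It follows that $\tau(S)\ge m+1$ for all $S$, and that the only optimal set is $S_A\cup\{v\}$. Thus $q=q(F)=m+1$ and $\lambda=k$.

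Let $P_0$ be the pattern in which $W$ induces $K_m$ and all $X_i$ are empty. It is admissible by Lemma \ref{lem:obstruct} (i). Define $P_1$ as follows. The set $W$ induces $K_m$ minus a perfect matching. The set $X_1$ induces a graph with $g$ edges whose maximum degree and matching number are at most $k-1$. All edges between $W$ and $X_1$ are present, and the other $X_i$ are empty.

\begin{claim}
The pattern $P_1$ is admissible.
\end{claim}

\begin{proof}
Suppose that $P_1(\bn)$ contains $F^{p+1}$, and let $S$ be the set of vertices of $F$ lying in $W$. Then $|S|\le m$, and $\tau(S)\le m+g$ by Lemma \ref{lem:obstruct} (i). So $u\in S$. By Lemma \ref{lem:obstruct} (ii), no $k$-fan avoids $W$.

If $j=0$, then $S=S_B$, but $W$ does not contain $K_{1,m-1}$. If $i=0$, then $S=S_A$ fills $W$, and the cliques at $v$ form a $k$-fan avoiding $W$. So $i,j\ge1$, and $i+j\ge m-1$ by \eqref{eq:tau}.

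If $i,j\ge3$, then $(i-1)(j-1)\ge i+j-2\ge m-3$. Thus $\tau(S)\ge3m-5>m+g$ by \eqref{eq:m}, a contradiction.

Hence $\min\{i,j\}\le2$. Some vertex has degree at least $\max\{i,j\}$ in $F-S$. At most $m-|S|\le i+j-m+1$ of its edges in $F-S$ have a clique meeting $W$. So at least $m-1-\min\{i,j\}\ge m-3\ge k$ of its cliques avoid $W$. They contain a $k$-fan, again a contradiction.
\end{proof}

\begin{claim}
If an admissible pattern $P$ has an inner edge, then $\omega_t(P)\le\omega_t(P_1)$ for all $t\ge1$.
\end{claim}

\begin{proof}
Let the inner edge lie in $X_1$, and consider the frame of $P(N,\dots,N)$ for large $N$. Suppose that some vertex of $W$ is adjacent to all other vertices of $W$. Embed $F[S_B]$ in $W$ and $F-S_B$ in $C_2\cup C_3$, and serve $e_0$ by the inner edge. This gives a copy of $F^{p+1}$, a contradiction.

So every vertex of $W$ has a non-neighbor in $W$, and $a(P)\le\binom m2-\frac m2=a(P_1)$. Also $b(P)\ge0=b(P_1)$, and $c(P)\le g=c(P_1)$ by Lemma \ref{lem:pattern}.
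\end{proof}

A pattern without inner edges has weight at most $\omega_t(P_0)$, with equality only if it generates the same graphs as $P_0$. Finally,
$$\omega_1(P_1)-\omega_1(P_0)=g-\frac m2=r,\qquad\omega_\theta(P_1)-\omega_\theta(P_0)=g-\frac{\theta^2m}2<0.$$
Thus $\sigma_1=\omega_1(P_0)+r$ and $\mathcal G_\theta(n)=\{K_m+T_p(n-m)\}$. Theorem \ref{thm:main} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:chi}}\label{sec:chi}

We construct $F$ so that a regular graph inside one class gains more edges than $q-1$ dominating vertices, but less spectral radius. Set
$$m=2p,\qquad D=(p-1)(m+1),\qquad q_0=p+\binom p2m^2,\qquad\Delta=2q_0+pD.$$
Start with $K_p(m)$, with classes $A_1,\dots,A_p$. For each $i$, add a vertex $s_i$ adjacent to all of $\bigcup_{j\ne i}A_j$ and to $\Delta-(p-1)m$ new leaves. The resulting graph $F$ is connected and has $\chi(F)=p$. Each $s_i$ has degree $\Delta$, and all other degrees are at most $D$.

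A set $S$ omitting some $s_i$ has $\tau(S)\ge\Delta-(p-1)m>q_0$. The only independent set containing every $s_i$ is $\{s_1,\dots,s_p\}$, and it has $\tau=q_0$. Hence $q=q_0$ and $\lambda=1$.

\begin{lem}\label{lem:lower}
We have $\ex(n,F^{p+1})\ge\frac{n^2}{2\theta}+\frac{\Delta-1}2\cdot\frac np-O(1)$.
\end{lem}

\begin{proof}
Let $V_1,\dots,V_p$ be the classes of $T_p(n)$. Cover all but $O(1)$ vertices of $V_1$ by disjoint copies of a fixed $(\Delta-1)$-regular $C_4$-free graph. The resulting graph has the required size. Suppose that it contains $F^{p+1}$.

Each of $V_2,\dots,V_p$ meets at most one $A_j$, so we may assume that $A_1\subseteq V_1$. As $V_1$ contains no $C_4$, each $A_j$ with $j\ge2$ has a vertex outside $V_1$. These vertices are neighbors of $s_1$ and lie in $p-1$ different classes, so $s_1\in V_1$. By Lemma \ref{lem:obstruct} (ii), the $\Delta$-fan at $s_1$ gives $s_1$ at least $\Delta$ neighbors in $V_1$, a contradiction.
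\end{proof}

Suppose that Theorem \ref{thm:chi} fails for this $F$. Then there is a sequence of graphs $G\in\SPEX(n,F^{p+1})$ with $e(G)\ge\ex(n,F^{p+1})-o(n)$. We use the partition and the profiles from Section \ref{sec:main}.

\begin{lem}\label{lem:profile}
If a profile has $\sum_id_i>pD$, then $W=\varnothing$ and $\sum_id_i\le\Delta-1$.
\end{lem}

\begin{proof}
We may assume that $d_1>D$. If the conclusion fails, then after renumbering the other classes we have $W\ne\varnothing$, or $d_1\ge\Delta$, or $d_2\ge1$.

In each $G[V_i]$, choose $h$ disjoint stars with $d_i$ edges each and with centers in $C_i$, so that chosen vertices in different classes are adjacent. This can be done greedily. Indeed, $G[V_i]$ has bounded degrees, so each vertex chosen earlier excludes only $o(n)$ centers.

Map $A_i\cup\{s_i\}$ to centers in $C_i$. Map the leaves at $s_1$ to centers in $C_2$, and all other leaves of $F$ to centers in $C_1$. Serve each edge with no end in $V_1$ by an edge of its own unused star in $V_1$; such edges occur only if $p\ge3$. Serve each edge with an end $w\ne s_1$ in $V_1$ by its own leaf of the star at $w$. This is possible since $d_F(w)\le D<d_1$.

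The edges at $s_1$ remain. If $W\ne\varnothing$, move $s_1$ to a vertex of $W$. If $d_1\ge\Delta$, serve these edges by leaves of the star at $s_1$. If $d_2\ge1$, serve the $(p-1)m$ non-pendant edges in that way, and serve each pendant edge by a leaf of the star at its end in $C_2$. In every case $F^{p+1}\subseteq G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
Lemmas \ref{lem:lower} and \ref{lem:linear}, together with \eqref{eq:Gamma}, give
$$\frac{\Delta-1}2\le\Gamma+I\le\mathbb E\Big(|W|+\frac12\sum_id_i\Big).$$
By Lemma \ref{lem:profile}, the quantity inside the expectation is at most $\frac{\Delta-1}2$ if $W=\varnothing$. Otherwise it is at most $q-1+\frac{pD}2<\frac{\Delta-1}2$. Hence every profile has $W=\varnothing$. Thus $\Gamma=0$ and $I\le\frac{\Delta-1}2=q-1+\frac{pD+1}2$.

The second inequality of Lemma \ref{lem:linear} now yields
$$\frac{pD+1}2\ge\kappa(q-1)=\frac12+\frac{pm^2}4,$$
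that is, $2D\ge m^2$. But $2D=2(p-1)(2p+1)<4p^2=m^2$, a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} is a finite description rather than a closed formula. When several patterns are $\theta$-optimal, their graphs still have to be compared directly. Theorem \ref{thm:gap} determines the largest possible loss of edges for every $p\ge3$ and every $\lambda\ge3$ with $p^2\nmid g(\lambda)$. If $p^2\mid g(\lambda)$, we have not decided whether equality can occur in part (i). Finally, the graph of Section \ref{sec:chi} has $\ex(n,F^{p+1})\ge e(H(n,p,q))+\Omega(n)$, so Theorem \ref{thm:main} (i) does not extend to $p=\chi(F)$. The extremal graphs for general $F$ with $p\le\chi(F)$ are not determined here.
\end{remark}

\end{document}
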